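# Collocation boundary elements on polyhedral surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract**

Carrying the framework of optimal test functions from [N. Heuer, M. Karkulik, arXiv 1408.5374] over to point evaluations, we study the stability of collocation on triangulated surfaces in three dimensions. We prove that the classical method for the single-layer equation (piecewise constants, collocation at centroids) is not stable in general. Every polyhedral surface has a triangulation on whose uniform refinements it fails, even for continuously differentiable data. We then show that a fixed number of points per element, used in a minimum-residual sense, gives stability and a Céa estimate on all shape-regular, locally refined meshes. This covers any polynomial degree, the single-layer equation on open and closed surfaces, and second-kind and hypersingular equations on closed surfaces. For $N$ unknowns and any $\theta>0$, a subset of $(1+\theta)N+1$ points suffices.

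## 1 Introduction

Collocation is the most common discretization of boundary integral equations in engineering. Its analysis is well developed on curves, starting with Arnold and Wendland [1, 2]; see [9] for polygons. On surfaces, results for equations of the first kind rely on tensor-product structure, either on the torus (Costabel and McLean [7], Prössdorf and Schneider [17]) or on a flat screen [8]. For equations of the second kind on polyhedra one needs geometric conditions or modifications near edges and corners, cf. [3, 23]. Whether collocation for the single-layer equation is stable on triangulated polyhedra has remained open, even for piecewise constants and centroids. We refer to [3, 18, 21] for discussions. More recently, Maierhofer and Huybrechs [15] analyzed least-squares collocation with more points than unknowns. Their theory concerns curves, as does the collocation analysis in [11].

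In this paper, we show that centroid collocation is unstable in general, and that a bounded amount of oversampling restores stability. To our knowledge, these are the first stability results, negative or positive, for collocation of first-kind equations on general triangulations.

For the positive result we follow Heuer and Karkulik [14], who introduced discontinuous Petrov-Galerkin (DPG) boundary elements on surfaces. Their idea is to pose a non-local equation in spaces of type $L^2$ and $H^1$, where norms are local, and to obtain discrete stability from optimal test functions instead of ellipticity. We observe that a local test norm can be sampled at points. A DPG method with enriched test space then turns into oversampled collocation. It has the following properties.

- The number of points per element does not depend on the size or the grading of the mesh.
- No condition on the angles of the polyhedron is needed, and no mesh has to be sufficiently fine.
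- The trial-to-test operator needs no local solves, and system matrices are symmetric and positive definite.
- All points lie inside the elements. In particular, the hypersingular equation can be collocated with standard continuous elements.

Our results have limitations. The required number of points per element is not explicit, and the integrals that define the matrix entries are assumed to be exact. The counterexample uses flat (though fixed) triangles. It does not exclude stability of centroid collocation under a suitable bound on the angles. We do not report on numerical experiments.

Let us recall the abstract setting from [10, 12]. Consider a bilinear form $b$, a functional $L$, a discrete trial space $U_h$, and a finite-dimensional test space $V^r$ with inner product $\langle\cdot,\cdot\rangle_V$. The trial-to-test operator $\Theta:U_h\to V^r$ is given by
$$\langle\Theta\psi,v\rangle_V=b(\psi,v)\quad\forall v\in V^r .$$
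The DPG solution $\phi_h\in U_h$ satisfies $b(\phi_h,v)=L(v)$ for all $v\in\Theta(U_h)$. Equivalently, it minimizes the residual in the dual norm of $V^r$. The analysis thus reduces to a comparison of this computable norm with the norm of interest.

The paper is organized as follows. Section 2 introduces the model problems, and Section 2.1 states our results for the lowest-order single-layer case (Theorem 1). In Section 3 we prove estimates for point values of integral operators. Section 4 contains the norm equivalences, the general Céa estimate (Theorem 8), and the reduction to $(1+\theta)N+1$ points (Theorem 10). The counterexample is constructed in Section 5.

We write $a\lesssim b$ for $a\le cb$, and use $\gtrsim$ and $\simeq$ accordingly. In Sections 2–4, $c$ depends only on the surface, the shape regularity and the polynomial degree, unless stated otherwise.

## 2 Model problems and the single-layer case

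Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz polyhedron with connected boundary and exterior normal $\mathbf n$. The surface $\Gamma$ is either $\partial\Omega$ (closed), or a connected union of faces with Lipschitz boundary (open). With $G(x):=1/(4\pi|x|)$ we define
$$\mathcal V\phi(x):=\int_\Gamma G(x-y)\phi(y)\,ds_y,\qquad \mathcal K\phi(x):=\int_\Gamma\partial_{\mathbf n(y)}G(x-y)\phi(y)\,ds_y .$$
The adjoint of $\mathcal K$ is $\mathcal K'$. As in [14], the hypersingular operator is written as $\mathcal W=\operatorname{curl}\mathcal V\,\mathbf{curl}$ with the surface curl operators. We consider
$$\phi\in U:\quad A\phi=f\quad\text{on }\Gamma \tag{1}$$
in the following cases. The last two columns define a density $\mu(\phi)$ and a weight $w$, where $h$ is the local mesh size.

| case | $A$ | $U$ | $\Vert\phi\Vert_U$ | $\mu(\phi)$ | $w$ |
|---|---|---|---|---|---|
| (V) | $\mathcal V$ | $\widetilde H^{-1/2}(\Gamma)$ | $\langle\mathcal V\phi,\phi\rangle^{1/2}$ | $\phi$ | $h^{-1}$ |
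| (K) | $\frac12-\mathcal K$ or $\frac12-\mathcal K'$ | $L^2(\Gamma)$ | $\Vert\phi\Vert_{L^2(\Gamma)}$ | $\phi$ | $1$ |
| (W) | $\mathcal W$ | $H^1(\Gamma)/\mathbb R$ | $\Vert\mathbf{curl}\,\phi\Vert_{L^2(\Gamma)}$ | $\mathbf{curl}\,\phi$ | $1$ |

In case (V), $\Gamma$ is open or closed and $f\in H^{1/2}(\Gamma)$. In cases (K) and (W), $\Gamma$ is closed and $f\in L^2(\Gamma)$, with mean value zero in case (W).

Let $\mathcal T$ be a conforming triangulation of $\Gamma$, each element lying in a face. We set $h|_T:=h_T:=\operatorname{diam}T$ and $h_{\max}:=\max_Th_T$, and assume shape regularity, $h_T^2\le\gamma|T|$. For $p\ge0$, the space $U_{\mathcal T}\subset U$ consists of piecewise polynomials. They are discontinuous of degree $p$ in cases (V) and (K), and continuous of degree $p+1$ in case (W).

Dividing every element regularly into $m^2$ congruent triangles gives a mesh $\mathcal T_m$. The centroid of $t\in\mathcal T_m$ is $x_t$, and $I_mg$ denotes the piecewise constant function with values $g(x_t)$. We put $\|g\|_w:=\|w^{1/2}g\|_{L^2(\Gamma)}$, where $w$ always refers to $\mathcal T$. Assuming that $f$ is continuous at the points $x_t$, our method defines $\phi_h\in U_{\mathcal T}$ as the minimizer of
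$$\|I_m(f-A\psi)\|_w^2=\sum_{T\in\mathcal T}\ \sum_{t\in\mathcal T_m,\ t\subset T}w|_T\,|t|\,|f(x_t)-A\psi(x_t)|^2,\qquad\psi\in U_{\mathcal T}. \tag{2}$$

### 2.1 Lowest-order collocation for the single-layer equation

Consider case (V) with $p=0$. For $m=1$ there are as many points as unknowns, and (2) corresponds to the classical scheme
$$\phi_h\in U_{\mathcal T}:\quad\mathcal V\phi_h(x_T)=f(x_T)\quad\forall T\in\mathcal T. \tag{3}$$

**Theorem 1.** *Consider case (V) with $p=0$.*

*(i) For every irrational $\tau\in(0,1)$ there is $\varepsilon_0>0$ with the following property. Let $\mathcal T$ contain an element similar to the triangle with vertices $(0,0)$, $(1,0)$, $(\tau,\varepsilon)$, where $0<\varepsilon<\varepsilon_0$. Then, for all large $n$, there is $\psi_n\in U_{\mathcal T_n}$ with*
$$\|\psi_n\|_{L^2(\Gamma)}=1,\qquad\max_{T\in\mathcal T_n}|\mathcal V\psi_n(x_T)|\le Cn^{-2}, \tag{4}$$
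*where $C$ is independent of $n$. Moreover, let $0<\alpha<1/2$. Either (3) on $\mathcal T_n$ is singular for infinitely many $n$, or there is $f\in C^{1,\alpha}(\mathbb R^3)$ whose collocation solutions are unbounded in $\widetilde H^{-1/2}(\Gamma)$.*

*(ii) There is $m_0$, depending only on $\Gamma$ and $\gamma$, such that for $m\ge m_0$ the functional (2) has a unique minimizer on every mesh. For every $f\in C^{0,\sigma}(\overline\Gamma)$ with $\sigma>1/2$, these minimizers converge to $\phi$ in $\widetilde H^{-1/2}(\Gamma)$ as $h_{\max}\to0$.*

Every polyhedral surface has a mesh as in (i): place a small copy of the triangle inside a face and complete the triangulation. The meshes $\mathcal T_n$ are quasi-uniform and uniformly shape regular. Part (ii) is contained in Theorem 8 and Corollary 9, and part (i) is proved in Section 5.

## 3 Basic results on integral operators

We first recall known properties of the operators and meshes. In Section 3.2 we estimate the error of replacing $A\phi$ with its point values.

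### 3.1 Sobolev spaces, properties of integral operators, and meshes

For $\omega\subset\Gamma$ we write $\|\cdot\|_\omega$ for the $L^2(\omega)$-norm and
$$|g|_{1/2,\omega}^2:=\int_\omega\int_\omega\frac{|g(x)-g(y)|^2}{|x-y|^3}\,ds_x\,ds_y .$$
The sum of these squares over disjoint subsets is at most $|g|^2_{1/2,\Gamma}$. For a shape-regular triangle $t$ and $\omega\subset t$ with $|\omega|\gtrsim|t|$, the mean value $g_\omega$ satisfies
$$\|g-g_\omega\|_t^2\lesssim\operatorname{diam}(t)\,|g|^2_{1/2,t}. \tag{5}$$
This follows directly from the definition. The single-layer potential in $\mathbb R^3$ is denoted by $S\phi$. The Hardy-Littlewood maximal operator on $\Gamma$ is denoted by $M$; it is bounded in $L^2(\Gamma)$.

Part (a) of the next proposition is standard, cf. [16]. Part (b) combines the theorem of Coifman, McIntosh and Meyer [6] with the invertibility results of Verchota [22]. For $\mathcal W$ one also uses the identity $\mathcal W\mathcal V=\frac14-\mathcal K'^2$.

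**Proposition 2.** *(a) In case (V), $\|\cdot\|_U$ is an equivalent norm in $\widetilde H^{-1/2}(\Gamma)$, and*
$$|\mathcal V\phi|_{1/2,\Gamma}\lesssim\|\phi\|_U=\|\nabla S\phi\|_{L^2(\mathbb R^3)}.$$
*Furthermore, $\mathcal V:L^\infty(\Gamma)\to C^{0,\sigma}(\overline\Gamma)$ is bounded for $\sigma<1$.*

*(b) In cases (K) and (W), problem (1) is uniquely solvable and $\|A\phi\|_\Gamma\simeq\|\phi\|_U$. There holds $A\phi=\mathcal A\mu(\phi)$ with an $L^2(\Gamma)$-bounded operator*
$$\mathcal A\mu(x)=c_A\,\mu(x)+\mathrm{p.v.}\!\int_\Gamma\kappa(x,y)\mu(y)\,ds_y .$$
*Here $c_A=1/2$ in case (K) and $c_A=0$ in case (W). The kernel $\kappa(x,y)$ is linear in $\nabla G(x-y)$, with coefficients that depend only on $\mathbf n(x)$ and $\mathbf n(y)$.*

In particular, $|\nabla_x\kappa(x,y)|\lesssim|x-y|^{-3}$ for $x$ inside a face. If $x$ and $y$ lie in the same face, $\kappa$ is an odd function of $x-y$, homogeneous of degree $-2$.

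In case (V) we need the inverse inequality from [13],
$$\|h^{1/2}\psi\|_\Gamma\lesssim\|\psi\|_U\quad\forall\psi\in U_{\mathcal T}. \tag{16a}$$

For $x\in T$ let $d(x):=\operatorname{dist}(x,\partial T)$. Since $\partial\Omega$ is Lipschitz and $\mathcal T$ is shape regular, there is $c>0$ with two properties.

- **(G1)** The ball of radius $c\,d(x)$ around $x\in T$ meets $\partial\Omega$ only in $T$.
- **(G2)** Every element within distance $c\,h_T$ of $T$ touches $T$, and its diameter is $\simeq h_T$.

Applying (G1) to $\mathcal T_m$, we fix for $t\subset T$ a radius $r_t\simeq h_T/m$ such that the ball of radius $2r_t$ around $x_t$ meets $\partial\Omega$ only in $t$. The balls $B_t$ of radius $r_t$ around $x_t$ are then disjoint. We write $D_t:=B_t\cap\Gamma$, and $D_t'$ for the concentric disc of half the radius.

Point values require some regularity near the points. We measure it by
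$$s(e)^2:=\begin{cases}\displaystyle\sum_{t\in\mathcal T_m}w|_t\,|t|^2\,\|e\|^2_{L^\infty(D_t)}&\text{in case (V)},\\[3mm]\displaystyle\sum_{t\in\mathcal T_m}|t|^2\,\|\nabla\mu(e)\|^2_{L^\infty(D_t)}&\text{in cases (K), (W)}.\end{cases}$$
If $s(e)<\infty$, then $Ae$ is continuous on every $D_t'$, and $I_mAe$ refers to these values. The discs keep away from the edges of $\Gamma$, so edge and corner singularities are admitted.

### 3.2 Technical results

The next lemma splits a potential into a near field and a harmonic far field. This technique is known from inverse estimates for boundary integral operators, cf. [4].

**Lemma 3.** *In case (V) there holds*
$$\|(1-I_m)\mathcal Ve\|_w\lesssim m^{-1/2}\|e\|_U+s(e)\quad\forall e\in U\text{ with }s(e)<\infty .$$

*Proof.* Fix $t\subset T$ and abbreviate $r:=r_t$, $b_t:=\|e\|_{L^\infty(D_t)}$. Let $e_t$ equal $e$ on $D_t$ and zero elsewhere. Then $|Se_t|\lesssim rb_t$ in $\mathbb R^3$, and hence
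$$\|\nabla Se_t\|^2_{L^2(\mathbb R^3)}=\langle\mathcal Ve_t,e_t\rangle\lesssim r^3b_t^2 .$$
The function $S(e-e_t)$ is harmonic in $B_t$. By interior regularity, its oscillation on $D_t'$ is $\lesssim r^{-1/2}\|\nabla S(e-e_t)\|_{L^2(B_t)}$. Together, these bounds give
$$|\mathcal Ve(x)-\mathcal Ve(x_t)|\lesssim r^{-1/2}\|\nabla Se\|_{L^2(B_t)}+rb_t\quad\forall x\in D_t'.$$
We average over $D'_t$ and use (5) with $\omega=D_t'$ to obtain
$$\|\mathcal Ve-\mathcal Ve(x_t)\|_t^2\lesssim r\,|\mathcal Ve|^2_{1/2,t}+r\,\|\nabla Se\|^2_{L^2(B_t)}+r^4b_t^2 .$$
Now divide by $h_T\simeq mr$ and sum over $t$. Since the balls are disjoint, Proposition 2(a) finishes the proof. □

The counterpart for singular integrals uses the argument behind Cotlar's inequality, cf. [20].

**Lemma 4.** *In cases (K) and (W) there holds*
$$\|(1-I_m)Ae\|_w\lesssim\|e\|_U+s(e)\quad\forall e\in U\text{ with }s(e)<\infty .$$

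*Proof.* Let $\mu:=\mu(e)$, fix $t$, and set $r:=r_t$. We split $\mu=\mu_1+\mu_2$, where $\mu_1$ equals $\mu$ on $D_t$ and zero elsewhere. Since the kernel is odd, the principal value at $x_t$ of a constant density on $D_t$ vanishes. Therefore
$$|\mathcal A\mu_1(x_t)|\lesssim|\mu(x_t)|+r\|\nabla\mu\|_{L^\infty(D_t)}\lesssim r^{-1}\|\mu\|_t+r\|\nabla\mu\|_{L^\infty(D_t)} .$$
For $x\in D_t'$, a decomposition into dyadic annuli shows that
$$|\mathcal A\mu_2(x)-\mathcal A\mu_2(x_t)|\lesssim r\int_{\Gamma\setminus D_t}\frac{|\mu(y)|}{|y-x_t|^3}\,ds_y\lesssim M\mu(x).$$
We take the $L^2(D_t')$-norm and use $\|\mathcal A\mu_2\|_{D_t'}\le\|\mathcal A\mu\|_t+\|\mathcal A\mu_1\|_\Gamma\lesssim\|\mathcal A\mu\|_t+\|\mu\|_t$. Combined with the bound for $\mu_1$, this yields
$$|t|\,|\mathcal A\mu(x_t)|^2\lesssim\|\mathcal A\mu\|_t^2+\|\mu\|_t^2+\|M\mu\|_t^2+|t|^2\|\nabla\mu\|^2_{L^\infty(D_t)} .$$
Summation and the boundedness of $\mathcal A$ and $M$ prove the assertion. □

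For discrete functions the sampling error is small, uniformly in the mesh.

**Lemma 5.** *In all three cases there holds*
$$\|(1-I_m)A\psi\|_w\lesssim m^{-1/4}\|\psi\|_U\quad\forall\psi\in U_{\mathcal T}.$$

*Proof.* In case (V), equivalence of norms for polynomials and (16a) give
$$s(\psi)^2\lesssim m^{-2}\sum_Th_T^3\|\psi\|^2_{L^\infty(T)}\lesssim m^{-2}\|h^{1/2}\psi\|_\Gamma^2\lesssim m^{-2}\|\psi\|_U^2,$$
and Lemma 3 applies.

In the other cases let $\mu:=\mu(\psi)$, $g:=\mathcal A\mu$ and $M_T:=\inf_TM\mu$. We claim that
$$\int_{\Gamma\cap B(x,r)}|\mu|\lesssim r^2M_T\quad\forall x\in T,\ r>0. \tag{6}$$
For $r\ge c\,h_T$, enlarge the ball to one of comparable radius centered at an arbitrary point of $T$. For smaller $r$, the ball meets only neighbors $T'$ of $T$ by (G2), and $\|\mu\|_{L^\infty(T')}\lesssim|T'|^{-1}\int_{T'}|\mu|\lesssim M_T$. This proves (6).

Next fix $x\in T$, and let $D\subset T$ be the disc of radius $c\,d(x)$ around $x$ from (G1). On $D$, $\mu$ is a polynomial of degree $p$. Its contribution to $g$ is smooth inside $D$. By scaling and finite dimension, the gradient of this contribution at $x$ is $\lesssim\|\mu\|_{L^\infty(T)}/d(x)$. The contribution from $\Gamma\setminus D$ has a gradient bounded by a multiple of $\int_{\Gamma\setminus D}|x-y|^{-3}|\mu(y)|\,ds_y$. Hence, by (6),
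$$|\nabla g(x)|\lesssim M_T/d(x)\quad\forall x\in T .$$
Now let $x\in t\subset T$. The function $d$ is concave on $T$, and $|x-x_t|\lesssim h_T/m\lesssim d(x_t)$. Integrating along the segment from $x_t$ to $x$, we find
$$|g(x)-g(x_t)|\lesssim M_T\frac{h_T}m\int_0^1\frac{d\lambda}{\big((1-\lambda)d(x_t)\big)^{3/4}\big(\lambda\,d(x)\big)^{1/4}}\lesssim M_T\Big(\frac{h_T}{m\,d(x)}\Big)^{1/4}.$$
Since $\int_T(h_T/d)^{1/2}\lesssim|T|$, it follows that
$$\|(1-I_m)g\|_\Gamma^2\lesssim m^{-1/2}\sum_T|T|M_T^2\le m^{-1/2}\|M\mu\|_\Gamma^2\lesssim m^{-1/2}\|\psi\|_U^2 .\qquad\square$$

## 4 Collocation with optimal test functions

We identify (2) as a DPG method, compare its residual norm with $\|\cdot\|_U$, and deduce the Céa estimate. Afterwards we discard most of the surplus points.

### 4.1 General formulation

Let $V^r$ be the space of piecewise constants on $\mathcal T_m$. We define
$$\langle v,v'\rangle_V:=\langle w^{-1}v,v'\rangle_\Gamma,\qquad b(\psi,v):=\langle I_mA\psi,v\rangle_\Gamma,\qquad L(v):=\langle I_mf,v\rangle_\Gamma .$$
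The trial-to-test operator is $\Theta\psi=w\,I_mA\psi$, and the DPG scheme reads
$$\phi_h\in U_{\mathcal T}:\quad\langle w\,I_m(f-A\phi_h),I_mA\psi\rangle_\Gamma=0\quad\forall\psi\in U_{\mathcal T}. \tag{7}$$
These are the normal equations of (2). They say that $I_mA\phi_h$ is the $\|\cdot\|_w$-orthogonal projection of $I_mf$ onto $I_mA(U_{\mathcal T})$. Therefore,
$$\|I_mA(\phi_h-\psi)\|_w\le\|I_m(f-A\psi)\|_w\quad\forall\psi\in U_{\mathcal T}. \tag{8}$$

### 4.2 Norm equivalences

In case (V), the norms $\|A\cdot\|_w$ and $\|\cdot\|_U$ are not uniformly equivalent. The two one-sided bounds of the next lemma are all that we need.

**Lemma 6.** *Let $\phi^*\in U_{\mathcal T}$ be the best approximation of $\phi\in U$ with respect to $\|\cdot\|_U$. Then*
$$\|A(\phi-\phi^*)\|_w\lesssim\|\phi-\phi^*\|_U,\qquad\|\psi\|_U\lesssim\|A\psi\|_w\quad\forall\psi\in U_{\mathcal T}.$$

*Proof.* In cases (K) and (W) this is Proposition 2(b). In case (V), $\phi^*$ is the Galerkin approximation, so $\mathcal V(\phi-\phi^*)$ has mean value zero on every element. The first bound then follows from (5) and Proposition 2(a). For the second we use (16a):
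$$\|\psi\|_U^2=\langle\mathcal V\psi,\psi\rangle\le\|\mathcal V\psi\|_w\|h^{1/2}\psi\|_\Gamma\lesssim\|\mathcal V\psi\|_w\|\psi\|_U.\qquad\square$$

**Lemma 7.** *There is $m_0$, depending only on $\Gamma$, $\gamma$ and $p$, such that for $m\ge m_0$*
$$\|\psi\|_U\lesssim\|I_mA\psi\|_w\simeq\|A\psi\|_w\quad\forall\psi\in U_{\mathcal T}.$$

*Proof.* By Lemmas 5 and 6, $\|(1-I_m)A\psi\|_w\le Cm^{-1/4}\|A\psi\|_w$. Choose $m_0$ with $Cm_0^{-1/4}\le1/2$. The triangle inequality gives the equivalence, and Lemma 6 gives the lower bound. □

### 4.3 Solvability and convergence

**Theorem 8** (general Céa estimate). *In each of the cases (V), (K), (W), let $m\ge m_0$. Then (7) has a unique solution on every $\gamma$-shape-regular mesh, and*
$$\|\phi-\phi_h\|_U\lesssim\inf_{\psi\in U_{\mathcal T}}\Big(\|\phi-\psi\|_U+\|(1-I_m)(f-A\psi)\|_w\Big). \tag{9}$$
*If $s(\phi)<\infty$, then also*
$$\|\phi-\phi_h\|_U\lesssim\inf_{\psi\in U_{\mathcal T}}\Big(\|\phi-\psi\|_U+s(\phi-\psi)\Big). \tag{10}$$
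*The hidden constants do not depend on $m$, on $f$, or on the size and grading of $\mathcal T$.*

*Proof.* Unique solvability follows from Lemma 7. Let $\phi^*$ be as in Lemma 6 and let $\psi\in U_{\mathcal T}$. By Lemma 7 and (8),
$$\begin{aligned}\|\phi_h-\phi^*\|_U&\lesssim\|I_m(f-A\phi^*)\|_w\\&\le\|A(\phi-\phi^*)\|_w+\|(1-I_m)(f-A\psi)\|_w+\|(1-I_m)A(\psi-\phi^*)\|_w .\end{aligned}$$
By Lemmas 6 and 5, the first and third terms are $\lesssim\|\phi-\phi^*\|_U$ and $\lesssim\|\psi-\phi^*\|_U$, respectively. Both norms are at most $\|\phi-\psi\|_U$, because $\phi^*$ is the orthogonal projection of $\phi$. This proves (9). Estimate (10) follows from Lemmas 3 and 4 with $e=\phi-\psi$. □

**Corollary 9.** *Let $m\ge m_0$.*

*(a) If $\mu(\phi)$ is of class $C^{p+1}$ on every closed face, then $\|\phi-\phi_h\|_U=O(h_{\max}^{p+3/2})$ in case (V), and $\|\phi-\phi_h\|_U=O(h_{\max}^{p+1})$ in cases (K) and (W).*

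*(b) In case (V), $\phi_h\to\phi$ in $U$ as $h_{\max}\to0$, for every $f\in C^{0,\sigma}(\overline\Gamma)$ with $\sigma>1/2$.*

*Proof.* For (a), use (10). We take for $\psi$ the $L^2$-projection of $\phi$ in cases (V) and (K), and the nodal interpolant in case (W). In case (V), (5) and duality give $\|\phi-\psi\|_U\lesssim\|h^{1/2}(\phi-\psi)\|_\Gamma$. The remaining bounds are standard polynomial approximation.

For (b), assume $\sigma<1$. Let $\chi\in L^\infty(\Gamma)$, and let $\psi$ be its element-wise mean value. By Proposition 2(a), $f-\mathcal V\psi$ is bounded in $C^{0,\sigma}$, uniformly in $\mathcal T$. Hence, with a constant depending on $f$ and $\chi$,
$$\|(1-I_m)(f-\mathcal V\psi)\|_w^2\le C\sum_Th_T^{1+2\sigma}\lesssim C\,h_{\max}^{2\sigma-1}\to0 .$$
Since $\|\chi-\psi\|_U\to0$, estimate (9) gives $\limsup\|\phi-\phi_h\|_U\lesssim\|\phi-\chi\|_U$. Density of $L^\infty(\Gamma)$ in $U$ concludes the proof. □

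### 4.4 Reduction of the number of points

Subsampling of frames is a known tool in function recovery, see Bartel, Schäfer and Ullrich [5]. We use the restricted invertibility theorem of Spielman and Srivastava [19] in the following form. Let $v_1,\dots,v_J$ satisfy $\sum_iv_iv_i^T=\mathrm{Id}$ on a Euclidean space of dimension $q$, and let $0<\delta<1$. Then there is an index set $\Sigma$ with $\#\Sigma\ge\lfloor(1-\delta)^2q\rfloor$ and
$$\Big|\sum_{i\in\Sigma}c_iv_i\Big|^2\ge\frac{\delta^2q}{J}\sum_{i\in\Sigma}c_i^2\quad\text{for all real }c_i. \tag{11}$$

We set $N:=\dim U_{\mathcal T}\simeq\#\mathcal T$ and $J:=\#\mathcal T_m=m^2\#\mathcal T$. Enlarging $m_0$ if necessary, we may assume that $J\ge2N$.

**Theorem 10** (arbitrarily small oversampling). *Let $m=m_0$ and $0<\theta\le1$. There is a set $\mathcal S\subset\mathcal T_m$, independent of $f$, with $\#\mathcal S\le(1+\theta)N+1$ and the following property. If the sum in (2) is restricted to $t\in\mathcal S$, then its minimizer is unique and satisfies (9) and (10) with an additional factor $1/\theta$.*

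*Proof.* The vectors $\big((w|_t|t|)^{1/2}A\psi(x_t)\big)_t$ with $\psi\in U_{\mathcal T}$ form a subspace $E\subset\mathbb R^J$. It has dimension $N$ by Lemma 7. Let $P$ be the orthogonal projection onto $E^\perp$. We apply (11) to the columns of $P$, with $q=J-N$ and $\delta=\theta N/(2J)$.

Denote by $R$ the coordinate projection onto the resulting set $\Sigma$, and put $\rho:=\delta^2q/J\gtrsim\theta^2$. By (11), $|PRu|^2\ge\rho|Ru|^2$ for all $u\in\mathbb R^J$. Hence
$$\|R(1-P)\|^2=\|(1-P)R\|^2\le1-\rho,$$
and so $|(1-R)u|^2\ge\rho|u|^2$ for $u\in E$.

Let $\mathcal S$ be the complement of $\Sigma$. Then $\#\mathcal S\le N+2\delta J+1=(1+\theta)N+1$. For the restricted sum, the lower bound of Lemma 7 holds with the additional factor $\rho^{-1/2}$, and (8) remains true. Since the restricted sum is bounded by the full one, the proof of Theorem 8 applies. □

## 5 Instability of centroid collocation

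We now prove Theorem 1(i). The tool is Fourier analysis on a lattice, as in [2, 7]. For even-degree splines, Costabel and McLean [7] already need a condition beyond strong ellipticity. We show that, on flat triangles, a single aliased frequency can reverse the sign of the determinant of the symbol. In this section, constants may depend on the fixed mesh $\mathcal T$, but not on $n$.

After a similarity transformation, the distinguished element $T_*\in\mathcal T$ has the vertices $0$, $b_1=(1,0,0)$ and $b_2=(\tau,\varepsilon,0)$. In its plane we use the coordinates $y\mapsto y_1b_1+y_2b_2$. Dilated by the factor $n$, the elements of $\mathcal T_n$ in $T_*$ are translates by $k\in\mathbb Z^2$ of
$$T_+:=\operatorname{conv}\{(0,0),(1,0),(0,1)\},\qquad T_-:=(1,1)-T_+ .$$
Their centroids are $k+(\frac13,\frac13)$ and $k+(\frac23,\frac23)$.

Let $\Xi:=\{\xi\in\mathbb R^2;\ 0<\xi_2<\xi_1<1\}$. For $\xi\in\Xi$ and indices $j$ modulo $3$ we define
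$$\Lambda_j(\xi):=\{\xi+k;\ k\in\mathbb Z^2,\ k_1+k_2\equiv j\bmod3\},$$
and for $\beta\in\mathbb R^2$ we set
$$D(\beta):=\beta_1\beta_2(\beta_1-\beta_2),\qquad|\beta|_\varepsilon:=\big((\beta_2-\tau\beta_1)^2+\varepsilon^2\beta_1^2\big)^{1/2}.$$
For $\beta\in\xi+\mathbb Z^2$, the three factors of $D(\beta)$ are bounded away from zero, and two of them are $\gtrsim|\beta|$ in modulus. Hence $1/|D(\xi+k)|$ has a summable majorant, locally uniformly in $\xi\in\Xi$. The functions
$$a_j(\xi):=\sum_{\beta\in\Lambda_j(\xi)}\frac{\beta}{D(\beta)|\beta|_\varepsilon}\in\mathbb R^2,\qquad\Delta_\varepsilon:=a_0\times a_1+a_1\times a_2+a_2\times a_0$$
are therefore continuous on $\Xi$. Here $\beta\times\beta':=\beta_1\beta_2'-\beta_2\beta_1'$. Note that $\Delta_\varepsilon(\xi)=0$ if and only if the three points $a_j(\xi)$ are collinear.

**Lemma 11.** *Let $\tau\in(0,1)$ be irrational. For all sufficiently small $\varepsilon>0$, $\Delta_\varepsilon$ takes both signs on $\Xi$. In particular, it has a zero.*

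*Proof.* Consider the line $\ell:=\{\beta_2=\tau\beta_1\}$. Since $\tau$ is irrational, it contains at most one point of $\xi+\mathbb Z^2$. We define
$$P_j(\xi):=\sum_{\beta\in\Lambda_j(\xi)}\frac{\operatorname{sign}(\beta_2-\tau\beta_1)}{D(\beta)} .$$

*Step 1: the limit $\varepsilon\to0$.* Suppose that $\beta^*=\nu(1,\tau)\in\Lambda_j(\xi)$ with $\nu>0$. Multiplying out the series, $\varepsilon\Delta_\varepsilon(\xi)$ is the sum of the terms
$$\frac{\varepsilon\,\beta\times\beta'}{D(\beta)D(\beta')\,|\beta|_\varepsilon|\beta'|_\varepsilon},\qquad\beta\in\Lambda_i(\xi),\ \beta'\in\Lambda_{i+1}(\xi),\ i=0,1,2 .$$
The map $\beta\mapsto(\varepsilon\beta_1,\beta_2-\tau\beta_1)$ has determinant $\varepsilon$, so that $\varepsilon|\beta\times\beta'|\le|\beta|_\varepsilon|\beta'|_\varepsilon$. Each term is thus bounded by $1/|D(\beta)D(\beta')|$.

Terms that do not involve $\beta^*$ tend to zero as $\varepsilon\to0$. For the others we use $|\beta^*|_\varepsilon=\varepsilon\nu$ and $\beta^*\times\beta'=\nu(\beta_2'-\tau\beta_1')$. Dominated convergence gives
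$$\lim_{\varepsilon\to0}\varepsilon\Delta_\varepsilon(\xi)=\frac{P_{j+1}(\xi)-P_{j+2}(\xi)}{\nu^3\tau(1-\tau)} . \tag{12}$$

*Step 2: the $P_j$ do not coincide.* Let $Z$ be the set of those $\xi\in\Xi$ for which $\xi+\mathbb Z^2$ meets $\ell$. It is a non-empty countable union of parallel segments. By dominated convergence, each $P_j$ is continuous at every point of $\Xi\setminus Z$.

At a point $\xi\in Z$, exactly one term of the three series is discontinuous. We approach $\xi$ within $\Xi\setminus Z$ from the two sides of the segment through $\xi$. For one of the $P_j$ the two limits differ, and for the other two they agree. Consequently, there is $\xi^0\in\Xi\setminus Z$ at which $P_0$, $P_1$, $P_2$ are not all equal.

*Step 3: both signs occur.* The three numbers $P_{j+1}(\xi^0)-P_{j+2}(\xi^0)$ add up to zero and do not all vanish. One of them is therefore positive and one is negative.

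By Kronecker's theorem, the ray $\{\nu(1,\tau);\ \nu>0\}$ is dense modulo $3\mathbb Z^2$. For each $j$ there are thus points $\xi$, arbitrarily close to $\xi^0$, such that $\Lambda_j(\xi)$ meets this ray. By continuity of the $P_i$ at $\xi^0$, we find $\xi^+,\xi^-\in\Xi$ for which the limit (12) is positive and negative, respectively. Hence $\Delta_\varepsilon(\xi^-)<0<\Delta_\varepsilon(\xi^+)$ for all small $\varepsilon$. Since $\Xi$ is convex, $\Delta_\varepsilon$ has a zero. □

**Lemma 12.** *If $\Delta_\varepsilon(\xi)=0$ for some $\xi\in\Xi$, then for all large $n$ there is $\psi_n\in U_{\mathcal T_n}$ satisfying (4).*

*Proof.* *Step 1: the density on one cell.* Let $z_i:=e^{-2\pi\mathrm i\xi_i}$ and $\beta\in\xi+\mathbb Z^2$. Direct integration gives
$$\int_{T_+}e^{-2\pi\mathrm i\beta\cdot y}\,dy=-\frac{l(\beta)}{4\pi^2D(\beta)},\qquad l(\beta):=(1-z_2)\beta_1-(1-z_1)\beta_2 .$$
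The integral over $T_-$ is $z_1z_2$ times the complex conjugate of this expression. Since $\xi\in\Xi$, the number
$$(1-z_2)\overline{(1-z_1)}=4\sin(\pi\xi_1)\sin(\pi\xi_2)\,e^{\pi\mathrm i(\xi_1-\xi_2)}$$
is not real. Therefore $l$ and $\bar l$ span the space of complex linear forms on $\mathbb R^2$.

By assumption, there is a linear form $\lambda\ne0$ with
$$\lambda(a_0)=\lambda(a_1)=\lambda(a_2). \tag{13}$$
We can thus choose a non-zero function $\varrho$, constant on $T_+$ and on $T_-$ and zero elsewhere, whose Fourier transform satisfies $\hat\varrho(\beta)=\lambda(\beta)/D(\beta)$ on $\xi+\mathbb Z^2$.

*Step 2: a lattice potential that vanishes at the centroids.* Let $g$ be the single-layer potential of $\varrho$ in $\mathbb R^3$. It is continuous, and $|\nabla^ig(X)|\lesssim|X|^{-1-i}$ for large $|X|$. On the plane, in the coordinates $y$, its Fourier transform is $\varepsilon\hat\varrho(\beta)/(4\pi|\beta|_\varepsilon)$.

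We write $X_k:=k_1b_1+k_2b_2$ and $g_k:=g(\cdot-X_k)$. For a sequence $(c_k)$ let $\partial c_k:=c_k-c_{k+(1,0)}$. Then
$$|\partial^ig_k(X)|\lesssim(1+|X-X_k|)^{-1-i},\qquad0\le i\le4. \tag{14}$$
In particular, the series
$$u_\infty:=(1-z_1)^{-4}\sum_ke^{2\pi\mathrm i\xi\cdot k}\,\partial^4g_k$$
defines a continuous function. On the plane, $e^{-2\pi\mathrm i\xi\cdot y}u_\infty(y)$ is periodic. The difference $\partial$ multiplies the Fourier transform at $\beta\in\xi+\mathbb Z^2$ by $1-z_1$. Computing the Fourier coefficients, we obtain the absolutely convergent series
$$u_\infty(y)=\frac\varepsilon{4\pi}\sum_{\beta\in\xi+\mathbb Z^2}\frac{\lambda(\beta)\,e^{2\pi\mathrm i\beta\cdot y}}{D(\beta)|\beta|_\varepsilon}.$$
At a centroid $y=k+(\frac q3,\frac q3)$, $q=1,2$, this equals
$$\frac\varepsilon{4\pi}\,e^{2\pi\mathrm i\xi\cdot y}\sum_{j=0}^2e^{2\pi\mathrm ijq/3}\lambda(a_j),$$
which is zero by (13).

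*Step 3: localization.* Choose $\chi\in C_0^\infty(\mathbb R^3)$, not identically zero on $T_*$. Its support is taken in a small ball, centered in $T_*$, that meets $\Gamma$ only in the interior of $T_*$. With $\chi_k:=\chi(X_k/n)$ we define
$$\psi_n(x):=\sum_k\chi_k\,e^{2\pi\mathrm i\xi\cdot k}\varrho(nx-X_k).$$
For large $n$, this function is supported in $T_*$ and piecewise constant on $\mathcal T_n$, and $\|\psi_n\|_\Gamma\simeq1$. By scaling, $\mathcal V\psi_n(x)=n^{-1}u_n(nx)$ with
$$u_n:=\sum_ke^{2\pi\mathrm i\xi\cdot k}\chi_kg_k=(1-z_1)^{-4}\sum_ke^{2\pi\mathrm i\xi\cdot k}\,\partial^4(\chi_kg_k).$$
The second identity is summation by parts.

We expand $\partial^4(\chi_kg_k)$ by the discrete Leibniz rule. The factors $\partial^j\chi_k$ are $O(n^{-j})$, and only $O(n^2)$ of them are non-zero. By (14), the terms with $j=1,2,3,4$ differences on $\chi_k$ contribute
$$O(n^{-1}),\quad O(n^{-2}),\quad O(n^{-3}\log n),\quad O(n^{-3}),$$
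respectively, uniformly in $X\in\mathbb R^3$. In the remaining term $\chi_k\partial^4g_k(X)$ we insert $\chi_k=\chi(X/n)+O(|X-X_k|/n)$. By (14), the error sums to $O(n^{-1})$. Altogether,
$$\mathcal V\psi_n(x)=n^{-1}\chi(x)\,u_\infty(nx)+O(n^{-2})\quad\text{uniformly on }\Gamma .$$
The first term vanishes at every centroid of $\mathcal T_n$: inside $T_*$ by Step 2, and outside because $\chi=0$ there. Normalizing the larger of $\operatorname{Re}\psi_n$ and $\operatorname{Im}\psi_n$, we obtain (4). □

*Proof of Theorem 1(i).* Lemmas 11 and 12 prove (4). Suppose now that (3) on $\mathcal T_n$ is uniquely solvable for all large $n$, and let $C_n:C^{1,\alpha}(\mathbb R^3)\to U$ be the solution operator.

The centroids of $\mathcal T_n$ have mutual distances $\gtrsim1/n$. We choose $\zeta\in C_0^\infty(\mathbb R^3)$ with $\zeta(0)=1$ and with such a small support that the terms of
$$f_n(x):=\sum_{T\in\mathcal T_n}\mathcal V\psi_n(x_T)\,\zeta\big(n(x-x_T)\big)$$
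have disjoint supports. Then $C_nf_n=\psi_n$. By (4), $\|f_n\|_{C^{1,\alpha}}\lesssim n^{\alpha-1}$, and by (16a), $\|\psi_n\|_U\gtrsim n^{-1/2}$. Hence
$$\|C_n\|\gtrsim n^{1/2-\alpha}\to\infty .$$
The uniform boundedness principle provides the required $f$. □

**Remark 13.** By (4) and (16a), for $m=1$ the constant in the lower bound of Lemma 7 grows at least like $1/h_{\max}$ on the meshes $\mathcal T_n$. The assumption $m\ge m_0$ in Theorem 8 therefore cannot be dropped. The proof applies equally to any subsequence of meshes, for instance to successive red refinements, $n=2^i$.

Irrationality of $\tau$ is only a device of the proof. Since $\Delta_\varepsilon(\xi^\pm)$ depends continuously on $(\tau,\varepsilon)$, the instability holds for an open set of triangle shapes. We have not shown divergence for $f\in C^\infty$, and we have not determined the best-shaped triangle for which the instability occurs.
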